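\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Po}{{\mathcal P}}
\newcommand{\Xo}{{\mathcal X}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fin}{\hfill$\Box$\par\bigskip}
\newenvironment{stat}[1]{\par\bigskip\noindent{\bf #1.}\ \itshape}{\par\bigskip}

\title{\bf On the symmetry of nonsmooth minimizers\\ and of almost minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For invariant variational problems with integral constraints we prove the symmetry of minimizers without assuming that they are $C^1$. When the energy grows with the gradient and the constraints do not involve it, we show that the asymmetry of any admissible function is bounded by its excess of energy, with a constant independent of the nonlinearities.

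\medskip\noindent
{\bf AMS subject classifications.} 35A15, 35B06, 35B35, 35J20, 35J50, 49K40, 55M20.
\end{abstract}

\section{Introduction and main results}

This paper is concerned with the problem
\begin{equation}\tag{$\Po$}
\begin{gathered}
\text{minimize } E(u)=\int_\Om F(|x|,u,|\nabla u|)\,dx \quad\text{among the functions such that}\\
Q_j(u)=\int_\Om G_j(|x|,u,|\nabla u|)\,dx=\la_j,\qquad 1\le j\le k,
\end{gathered}
\end{equation}
where $\Om\subset\R^N$ is rotation invariant and $u$ takes its values in $\R^m$. We call it $(\Po')$ when $\Om=\R^N$ and the integrands do not depend on $|x|$.

Ground states of elliptic systems and solutions of free boundary problems often arise in this way. One would like to know that they inherit the symmetry of the problem even if they have singularities. For questions of stability or approximation one also needs to know that a function of nearly minimal energy is nearly symmetric.

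Building on the reflection method of O.~Lopes \cite{Lo}, M.~Mari\c s proved in \cite{Ma} that if all minimizers of $(\Po)$ are $C^1$ and $k\le N-2$, then each of them is radially symmetric about a $k$-dimensional vector subspace. For $(\Po')$, with $1\le k\le N-1$ and some $\la_j\neq0$, he obtained a $(k-1)$-dimensional affine subspace. His examples show that these dimensions cannot be lowered. No sign or cooperativity condition is required, and this led to the symmetry of least energy solutions of general quasilinear systems \cite{BJM}. Regularity is essential to the argument, which rests on the fact that a $C^1$ function even about a hyperplane has zero normal derivative there. However, minimizers of free boundary problems are usually not $C^1$, and for systems regularity is often known only on an open set of full measure (see \cite{Ev}).

Some nonsmooth problems can be handled by polarization; see M.~Squassina \cite{Sq} and H.~Hajaiej and S.~Kr\"omer \cite{HK}. This approach applies to nonnegative functions. It needs cooperative nonlinearities, constraints preserved by rearrangement, and information on the critical set of the minimizer. When there is no constraint, one may instead compare a minimizer with its restrictions to rays, as in \cite{Kr}. We know of no result for nonsmooth minimizers that has the generality of \cite{Ma}.

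For almost minimizers, sharp estimates have been obtained for particular functionals. Examples are the Sobolev inequality \cite{BE,FZ}, the isoperimetric inequality \cite{FMP,FJ}, and the Faber--Krahn and Saint-Venant inequalities (\cite{BDV} and, with computable constants, \cite{GMR}). These results measure the distance to a known family of minimizers. For a general problem $(\Po)$ the minimizers are unknown, may be degenerate, and need not exist.

\medskip

Our aim is to improve the theorems of \cite{Ma} in three ways. First, for arbitrary integrands, we show that $C^1$ regularity on an open set of full measure is enough. Second, if $F$ is strictly increasing in $|\nabla u|$ and the $G_j$ do not depend on $|\nabla u|$, we show that no regularity is needed at all; the integrands may be discontinuous and nonconvex. Third, in this last setting we turn the symmetry theorem into an inequality, valid for every admissible function, whose constant does not depend on the problem.

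\medskip

Throughout, $N\ge2$, the set $\Om$ is open and invariant under $O(N)$, and we minimize in a subset $\Xo$ of $W^{1,1}_{loc}(\Om,\R^m)$. Matrices carry the Euclidean norm. The functions $F$ and $G=(G_1,\dots,G_k)$ are Borel functions of $(r,s,t)\in[0,\infty)\times\R^m\times[0,\infty)$, and the integrands in $(\Po)$ are in $L^1(\Om)$ for each element of $\Xo$. We put $\la=(\la_1,\dots,\la_k)$. A function $u\in\Xo$ is {\it admissible} if it satisfies the constraints. We suppose that the infimum $I$ of $E$ over admissible functions is finite, and we call
$$\delta(u)=E(u)-I$$
the {\it deficit} of $u$. The infimum is not assumed to be attained.

If $V$ is an affine subspace of $\R^N$, let $O_V$ be the compact group of isometries that fix every point of $V$. Let $u^V$ be the average of $u\circ R$ over $R\in O_V$. We say that $u$ is {\it radially symmetric about} $V$ if $u=u^V$ a.e.

A {\it compression} is a $1$-Lipschitz map $T:\R^N\to\R^N$ such that $|T(x)|=|x|$ for all $x$ and $|T^{-1}(B)|\le C_T|B|$ for all Borel sets $B$. Composition with $T$ is bounded on $L^p$ of any rotation invariant set. By smooth approximation it therefore preserves $W^{1,1}_{loc}(\Om)$, and $\nabla(v\circ T)=(\nabla v\circ T)\,DT$ a.e. We consider the following assumptions.

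\bigskip\noindent
{\bf A1.} If $v\in\Xo$ and $T$ is a compression, then $v\circ T\in\Xo$.

\medskip\noindent
{\bf A2.} Each minimizer is $C^1$ on some open subset of $\Om$ of full measure.

\medskip\noindent
{\bf A3.} $G$ does not depend on $t$, and $F(r,s,t)$ is strictly increasing in $t$.

\medskip\noindent
{\bf A3$_p$.} $G$ does not depend on $t$, and $F(r,s,t)-t^p$ is nondecreasing in $t$.

\bigskip\noindent
The model case for {\bf A3$_p$} is $E(u)=\int|\nabla u|^p+W(|x|,u)\,dx$, with $W$ any Borel function. We set
$$
D_p(u)=\Big(\frac95\,\delta(u)\Big)^{1/p}\ \text{ if } p\ge2,\qquad
D_p(u)=\Big(\frac{18}{5p}\,\|\nabla u\|_{L^p}^{2-p}\,\delta(u)\Big)^{1/2}\ \text{ if } 1<p<2 .
$$

\begin{stat}{Theorem 1}
Let $0\le k\le N-2$, put $d=N-k$, and suppose that {\bf A1} holds.

{\rm (i)} Under either {\bf A2} or {\bf A3}, every minimizer of $(\Po)$ is radially symmetric about a vector subspace of dimension $k$.

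{\rm (ii)} Under {\bf A3$_p$} with $1<p<\infty$, for every admissible $u$ with $\nabla u\in L^p$ there is a vector subspace $V$ of dimension $k$ such that
\begin{equation}\label{main}
\Big\|\frac{u-u^V}{\dist(\cdot,V)}\Big\|_{L^p(\Om)}\le \frac{3^{d-1}\pi p}{p-1}\,D_p(u).
\end{equation}
In particular, if $p=2$,
$$\int_\Om\frac{|u-u^V|^2}{\dist(x,V)^2}\,dx\le 8\cdot 9^{d}\,\big(E(u)-I\big).$$
\end{stat}

For $(\Po')$ one more direction of symmetry is available. Here we assume:

\bigskip\noindent
{\bf A1$'$.} {\bf A1} holds and $\Xo$ is invariant under translations.

\begin{stat}{Theorem 2}
Let $1\le k\le N-1$ and $\la\ne0$, put $d=N-k+1$, and suppose that {\bf A1$'$} holds.

{\rm (i)} Under either {\bf A2} or {\bf A3}, every minimizer of $(\Po')$ is radially symmetric about an affine subspace of dimension $k-1$.

{\rm (ii)} Under {\bf A3$_p$} with $1<p<\infty$, every admissible $u$ with $\nabla u\in L^p$ satisfies \eqref{main} for some affine subspace $V$ of dimension $k-1$ such that
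\begin{equation}\label{loc}
\dist(x_0,V)\le 3^d\rho\qquad\text{whenever}\qquad\int_{|x-x_0|>\rho}|G(u)|\,dx<\frac{|\la|}3 .
\end{equation}
\end{stat}

Property \eqref{loc} keeps $V$ near the region that carries the constraints. Without it one could make the left side of \eqref{main} small by sending $V$ to infinity.

With one constraint, the deficit controls the whole non-radial part of the gradient. For $a\in\R^N$, let $\nabla^{\rm tan}_a u(x)$ be the restriction of $\nabla u(x)$ to $(x-a)^\perp$.

\begin{stat}{Theorem 3}
There is a constant $C_N$, depending only on $N$, with the following property. Consider $(\Po')$ with $k=1$ and $\la\neq0$, and suppose that {\bf A1$'$} and {\bf A3$_p$} hold, where $1\le p<\infty$. Then for every admissible $u$ there is $a\in\R^N$ such that
\begin{equation}\label{grad}
\int_{\{\nabla u\neq0\}}|\nabla u|^{p-2}\,|\nabla^{\rm tan}_a u|^2\,dx\le C_N\,\big(E(u)-I\big).
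\end{equation}
If $N=2$ and $p\geq 2$, the inequality holds with the constant $9/5$.
\end{stat}

For $p=2$ the power of the deficit is optimal in all three theorems (Example 11).

Assumption {\bf A1} is formally stronger than its counterpart in \cite{Ma}, which involves only the compressions that fold $\R^N$ onto a half-space. It holds for $W^{1,p}$, $W^{1,p}_0$, ${\mathcal D}^{1,p}$ and their versions with radial weights. It is preserved if one adds conditions such as $v(x)\in K$ a.e.\ or $W(|x|,v)\in L^1$. In all these classes, the statements (i) under {\bf A2} contain Theorems 1 and 2 of \cite{Ma}.

Instead of halving the constraints by a hyperplane, we divide them among three wedges of angle $2\pi/3$. Each wedge produces a competitor when it is opened up to fill the space, and this lowers the energy by a definite amount. Two ingredients of this scheme are known. The existence of one regular $3$-fan trisecting several measures is due to Makeev and to Vre\'cica and \v Zivaljevi\'c (see \cite{RS,Si}); we need a large connected family of such fans, so we give a proof. Rescaling an angle to lower the energy is a classical device for comparing solutions with different discrete symmetries on an annulus \cite{Co,Li}.

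Theorem 3 uses $N+1$ cones in place of three wedges. Translating a fan so as to divide a measure goes back to Kuratowski and Steinhaus and to Borsuk (see \cite{RS}). Aryan, Han and Zhu \cite{AHZ}, answering a question of Beck and Jerison \cite{BJ}, recently constructed measure preserving $1$-Lipschitz maps from a hemisphere onto its convex subsets. We need Lipschitz constants strictly below $1$, and we obtain them by a different construction.

Section 2 contains the proofs. In Section 3 we give an application and discuss the assumptions and the exponents.

\section{Proofs}

{\it Proof of Theorem 1.} Fix an admissible $u$. Let $g=G(|x|,u,|\nabla u|)\in L^1(\R^N,\R^k)$, extended by zero outside $\Om$.

An {\it axis} is a vector subspace $L$ of codimension $2$. We use cylindrical coordinates $(r,\te,y)$ around $L$, with $y\in L$ and $r=\dist(x,L)$, and we write $\p_Lu=r^{-1}\p_\te u$. We say that $L$ is {\it trisecting} if, for some choice of the origin of angles,
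$$
\int_{W_l}g\,dx=\frac\la3\quad\text{for } l=0,1,2,\qquad\text{where } W_l=\Big\{\frac{2\pi l}3<\te<\frac{2\pi(l+1)}3\Big\}.
$$
The subspace $V$ is provided by the next lemma, which involves only $g$.

\begin{stat}{Lemma 4}
There is a subspace $V$ of codimension $d$ such that every element of $O_V$ is a product of fewer than $3^{d-1}$ reflections, each in a hyperplane that contains both $V$ and a trisecting axis.
\end{stat}

{\it Proof.} Let $\omega=e^{2\pi i/3}$. A map $f$ from a subset of the unit sphere $S^{2n-1}\subset\C^n$ to $\C^q$ will be called {\it equivariant} if it is continuous and $f(\omega\zeta)=\omega f(\zeta)$. We rely on the following result (see \cite{Do}).

\begin{stat}{Borsuk--Ulam Theorem for $\Z_3$}
Every equivariant map $S^{2n-1}\to\C^{n-1}$ has a zero.
\end{stat}

An equivariant map on a closed invariant subset of the sphere has an equivariant extension to the whole sphere: take any continuous extension $f$ and replace it by $\frac13\sum_{l=0}^2\omega^{-l}f(\omega^l\zeta)$.

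Put $n=k+d$, and let $z\in\C^N$ consist of the first $N$ coordinates of $\zeta\in\C^n$. At present $n=N$ and $z=\zeta$; the notation is chosen with Theorem 2 in mind. The dot denotes the bilinear product. Let
$$M=\{\zeta\in S^{2n-1}\ |\ z\cdot z=0\}.$$
Then
\begin{equation}\label{BU}
\text{every equivariant map } f:M\to\C^{n-2}\text{ has a zero.}
\end{equation}
Indeed, extend $f$ to the sphere. Since $\overline{\omega^2}=\omega$, the map $\zeta\mapsto(f(\zeta),\overline{z\cdot z})\in\C^{n-1}$ is equivariant. It has a zero, and this zero lies in $M$.

\medskip

{\it Step 1. The test map.} If $\zeta\in M$ and $z\ne0$, the vectors $\re z$ and $\im z$ are orthogonal and have the same length. They span a plane $P_\zeta$. The zero set of $\ell_\zeta(x)=z\cdot x$ is an axis $L_\zeta$ with normal plane $P_\zeta$, and $\te=\arg\ell_\zeta$ is an angular coordinate around it. With the corresponding wedges, set
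\begin{equation}\label{Phi}
\Phi(\zeta)=e^{i\pi/3}\sum_{l=0}^2\omega^l\int_{W_l}g\,dx\in\C^k .
\end{equation}
This map is continuous by dominated convergence, and $\Phi(\omega\zeta)=\omega\Phi(\zeta)$. Real numbers $m_l$ satisfy $m_0+\omega m_1+\omega^2m_2=0$ only if they are equal. Hence $L_\zeta$ is trisecting for every $\zeta$ in the compact set $Z=\Phi^{-1}(0)$. By \eqref{BU}, $Z$ is not empty, because $k\le n-2$.

\medskip

{\it Step 2. A connected family of planes.} Let ${\mathcal Z}=\{P_\zeta\ |\ \zeta\in Z\}$, a compact subset of the Grassmannian. We claim that ${\mathcal Z}$ has a connected component ${\mathcal K}$ such that
\begin{equation}\label{K}
\text{any $d-2$ vectors of $\R^N$ are all orthogonal to some plane } P\in{\mathcal K}.
\end{equation}
This is trivial if $d=2$. Let $d\geq3$ and suppose that the claim fails. For each component there are then $d-2$ vectors such that no plane of the component is orthogonal to all of them. The same holds on a neighborhood of the component in ${\mathcal Z}$. Since ${\mathcal Z}$ is compact, the neighborhood may be taken both open and closed in ${\mathcal Z}$. We can therefore partition ${\mathcal Z}$ into finitely many compact sets ${\mathcal Z}_i$ and find vectors $b^i_1,\dots,b^i_{d-2}\in\R^N$ such that the map
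$$\Xi(\zeta)=(z\cdot b^i_1,\dots,z\cdot b^i_{d-2})\qquad\text{if } P_\zeta\in{\mathcal Z}_i$$
does not vanish on $Z$. This map is equivariant, because $P_{\omega\zeta}=P_\zeta$. Extend it to $M$. Then $(\Phi,\Xi):M\to\C^{n-2}$ has no zero, which contradicts \eqref{BU}.

Let $S$ be the set of unit vectors that lie in some plane of ${\mathcal K}$. It is connected, being a continuous image of a circle bundle over ${\mathcal K}$. By \eqref{K}, $S$ meets $U^\perp$ whenever $\dim U\le d-1$, since a plane always contains a unit vector orthogonal to one more given vector.

Choose $U_2\in{\mathcal K}$ and a trisecting axis $L_2$ normal to $U_2$. Suppose that $3\le i\le d$ and that a subspace $U_{i-1}\supset U_2$ of dimension $i-1$ has been defined. The connected set $S$ meets both $U_{i-1}$ and $U_{i-1}^\perp$. So it contains a vector $e_i$ that makes the angle $\pi/4$ with $U_{i-1}$. This vector is normal to a hyperplane $\Pi_i$ containing a trisecting axis. Put $U_i=U_{i-1}+\R e_i$, and finally
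$$V=L_2\cap\Pi_3\cap\dots\cap\Pi_d .$$
The set $V$ is defined by $d$ equations with independent linear parts. Thus it has codimension $d$, and its normal space is $U_d$.

\medskip

{\it Step 3. Counting reflections.} Take the origin in $V$, and let $O_i$ be the group of orthogonal maps that fix $U_i^\perp$ pointwise. Then $O_d=O_V$. Each element of $O_2$ is a product of at most two reflections in hyperplanes containing $L_2$. For $i\geq 3$, let $s$ be the reflection in $\Pi_i$. We show that
\begin{equation}\label{words}
O_i=O_{i-1}\,s\,O_{i-1}\,s\,O_{i-1}.
\end{equation}
Write $e_i=(a+b)/\sqrt2$ with unit vectors $a\in U_{i-1}$ and $b\perp U_{i-1}$. Then $sb=-a$. Given $R\in O_i$, choose a unit vector $v\in U_{i-1}$ with $-v\cdot a=Rb\cdot b$; this is possible because $\dim U_{i-1}\ge2$. The unit vectors $sv$ and $Rb$ of $U_i$ have the same component along $b$. Hence $Rb=R_1sv$ for some $R_1\in O_{i-1}$. Also $v=R_2(-a)=R_2sb$ for some $R_2\in O_{i-1}$. So $(R_1sR_2s)^{-1}R$ fixes $b$, and therefore belongs to $O_{i-1}$. This proves \eqref{words}.

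By induction, each element of $O_i$ is a product of at most $3^{i-1}-1$ reflections of the required kind.
\fin

Next we build competitors from a trisecting axis $L$. Let $\ph$ be a $2\pi$-periodic, $1$-Lipschitz real function such that the image of Lebesgue measure on $[0,2\pi]$ under $\ph$ has bounded density. Then $T_\ph(r,\te,y)=(r,\ph(\te),y)$ is a compression, and a.e.
\begin{equation}\label{chain}
\begin{gathered}
\p_L(u\circ T_\ph)=\ph'(\te)\,(\p_Lu)\circ T_\ph,\\
|\nabla(u\circ T_\ph)|^2=|\nabla u|^2\circ T_\ph-\big(1-\ph'(\te)^2\big)\,|\p_Lu|^2\circ T_\ph .
\end{gathered}
\end{equation}

\begin{stat}{Lemma 5}
If $G$ does not depend on $t$ and $L$ is trisecting, then
\begin{equation}\label{stretch}
\int_\Om F(|x|,u,|\nabla u|)-F\Big(|x|,u,\big(|\nabla u|^2-\tfrac59|\p_Lu|^2\big)^{1/2}\Big)\,dx\le\delta(u).
\end{equation}
\end{stat}

{\it Proof.} For $l=0,1,2$ let $\ph_l(\te)=\frac23(\pi l+|\te|)$ on $[-\pi,\pi]$, and let $u_l=u\circ T_{\ph_l}\in\Xo$. The map $T_{\ph_l}$ covers $W_l$ twice, with Jacobian $2/3$ in absolute value. Thus $\int f\circ T_{\ph_l}=3\int_{W_l}f$ for any integrable $f$. Taking $f=g$, we see that each $u_l$ is admissible. By \eqref{chain},
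$$
I\le\frac13\sum_{l=0}^2E(u_l)=\int_\Om F\Big(|x|,u,\big(|\nabla u|^2-\tfrac59|\p_Lu|^2\big)^{1/2}\Big)\,dx,
$$
which is \eqref{stretch}.
\fin

For general integrands we are not allowed to change $|\nabla u|$. We then fill the space by pleating the wedge, with folds that accumulate on a set of positive measure.

\begin{stat}{Lemma 6}
If {\bf A2} holds, $u$ is a minimizer and $L$ is trisecting, then $\p_Lu=0$ a.e.
\end{stat}

{\it Proof.} We use a result from \cite{HR}.

\begin{stat}{Hobby--Rice Theorem}
If $J$ is a bounded interval and $f\in L^1(J,\R^q)$, there is a finite union $A$ of open subintervals of $J$ such that $\int_Af=\frac12\int_Jf$.
\end{stat}

By iteration, $\frac12$ may be replaced by any dyadic rational in $(0,1)$.

Fix one of the three wedges. Choose the origin of angles so that it is $W=\{0<\te<2\pi/3\}$, and let $J=[0,2\pi/3]$. For $\gamma\in L^1(\Om)$, extended by zero, put $\widehat\gamma(\te)=\iint\gamma(r,\te,y)\,r\,dr\,dy$. Let
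$$
\gamma_1=F(|x|,u,|\nabla u|),\qquad\gamma_2=e^{-|x|}\,{\bf 1}_{\{\p_Lu\ne0\}},\qquad f=(1,\widehat g,\widehat\gamma_1,\widehat\gamma_2).
$$

Choose dyadic rationals $\e_i\in(0,1)$ with $\prod_{i\ge1}(1-\e_i)=\frac12$, and put $K_0=J$. To obtain $K_i$, cut $K_{i-1}$ into finitely many intervals of length at most $1/i$. From each of them that is not a point, remove finitely many open intervals carrying the fraction $\e_i$ of its integral of $f$. The removed set is not empty, because the first component of $f$ is $1$. Hence $K=\bigcap K_i$ is compact and has empty interior. The open set $A=J\setminus K$ satisfies
\begin{equation}\label{half}
\int_Af=\int_Kf=\frac12\int_Jf,\qquad\text{and in particular } |A|=\frac\pi3 .
\end{equation}

The function $\sigma(s)=s+2|A\cap(0,s)|$ is a bi-Lipschitz map of $J$ onto $[0,4\pi/3]$. It triples the length of each component of $A$, and it preserves the measure of subsets of $K$. Define $\ph$ on $[0,2\pi]$ as the Lipschitz function with $\ph(0)=0$ whose derivative is $-1$ on $(4\pi/3,2\pi)$ and on the middle third of the image under $\sigma$ of each component of $A$, and is $+1$ elsewhere.

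Then $\ph(\sigma(s))=s$ for $s\in K$, and $\ph(2\pi)=0$. On $[0,4\pi/3]$ the function $\ph$ runs through each component of $A$ three times, and on $[4\pi/3,2\pi]$ it runs back through $J$ once. So the image of Lebesgue measure under $\ph$ has density $2\cdot{\bf 1}_J+2\cdot{\bf 1}_A$, and \eqref{half} gives
$$\int_0^{2\pi}f(\ph(\te))\,d\te=3\int_Jf .$$
Let $v=u\circ T_\ph\in\Xo$. Since $|\ph'|=1$ a.e., we have $|\nabla v|=|\nabla u|\circ T_\ph$. It follows that $v$ is admissible and that $E(v)=3\int_W\gamma_1$. The three wedges give three admissible functions whose mean energy is $E(u)=I$. Hence all three are minimizers, and {\bf A2} applies to $v$.

Let $\Om_u$ and $\Om_v$ be open sets of full measure on which $u$ and $v$, respectively, are $C^1$. For almost every $x=(r,s,y)\in\Om$ with $s\in K$ the following hold:
\begin{itemize}
\item $r>0$, $x\in\Om_u$, and $\tilde x=(r,\sigma(s),y)\in\Om_v$;
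\item $s$ is not an endpoint of $J$ or of a component of $A$.
\end{itemize}
As $A$ is dense in $J$, every neighborhood of such an $s$ contains a whole component of $A$. So $\ph'$ takes each of the values $\pm1$ on intervals arbitrarily close to $\sigma(s)$. Near $\tilde x$ the functions $\p_Lv$ and $(\p_Lu)\circ T_\ph$ are continuous. By \eqref{chain} we get $\p_Lv(\tilde x)=\p_Lu(x)=-\p_Lu(x)$, so that $\p_Lu(x)=0$.

We have shown that $\int_K\widehat\gamma_2=0$. By \eqref{half}, $\int_J\widehat\gamma_2=0$. Thus $\p_Lu=0$ a.e.\ in $W\cap\Om$, and the same holds in the other two wedges.
\fin

We can now prove (i). Let $u$ be a minimizer and $L$ a trisecting axis. Then $\p_Lu=0$ a.e. Under {\bf A2} this is Lemma 6. Under {\bf A3} it follows from \eqref{stretch}, because $\delta(u)=0$, while the integrand is nonnegative and is positive where $\p_Lu\ne0$. Since $u$ is absolutely continuous on almost every circle around $L$ contained in $\Om$, it does not depend on $\te$. In particular $u$ is even about each hyperplane containing $L$. By Lemma 4, $u\circ R=u$ a.e.\ for every $R\in O_V$. Hence $u=u^V$.

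To prove (ii) we use the elementary inequality
\begin{equation}\label{elem}
t^p-(t^2-c\,b^2)^{p/2}\ge c\,\min\big(1,\tfrac p2\big)\,t^{p-2}b^2\qquad(0\le b\le t,\ \ t>0,\ \ 0<c<1).
\end{equation}
Together with \eqref{stretch} and {\bf A3$_p$}, it shows that every trisecting axis satisfies
\begin{equation}\label{axis}
\frac59\,\min\big(1,\tfrac p2\big)\int_{\{\nabla u\ne0\}}|\nabla u|^{p-2}|\p_Lu|^2\,dx\le\delta(u).
\end{equation}
If $p\ge2$, the integral is at least $\|\p_Lu\|^p_{L^p}$. If $p<2$, H\"older's inequality shows that $\|\p_Lu\|^2_{L^p}$ is at most this integral times $\|\nabla u\|^{2-p}_{L^p}$. In both cases
$$\|\p_Lu\|_{L^p}\le D_p(u).$$

Let $\Pi$ be a hyperplane containing $L$ and $V$, and let $s_\Pi$ be the reflection in $\Pi$. Measure angles from $\Pi$. For a.e.\ $(r,y)$ the function $w(\te)=u(r,\te,y)-u(r,-\te,y)$ is absolutely continuous and vanishes on $\pi\Z$. We have $|\sin\te|\ge\frac2\pi\dist(\te,\pi\Z)$. Hardy's inequality on each quarter of the circle therefore gives
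$$
\Big\|\frac w{\sin\te}\Big\|_{L^p(-\pi,\pi)}\le\frac\pi2\,\frac p{p-1}\,\|w'\|_{L^p(-\pi,\pi)}\le\frac{\pi p}{p-1}\,\|\p_\te u(r,\cdot,y)\|_{L^p(-\pi,\pi)} .
$$
Raise this to the power $p$ and integrate against $r^{1-p}\,dr\,dy$. Write $\|v\|_V=\|v/\dist(\cdot,V)\|_{L^p(\Om)}$. Since $r|\sin\te|=\dist(x,\Pi)\le\dist(x,V)$, we find
$$\|u\circ s_\Pi-u\|_V\le\frac{\pi p}{p-1}\,D_p(u).$$
The norm $\|\cdot\|_V$ is invariant under $O_V$, so that
$$\|u\circ RR'-u\|_V\le\|u\circ R-u\|_V+\|u\circ R'-u\|_V\qquad(R,R'\in O_V).$$
By Lemma 4, $\|u\circ R-u\|_V$ is bounded by the right side of \eqref{main} for every $R\in O_V$. Averaging over $R$ gives \eqref{main}. For $p=2$ the square of that right side is $\frac{4\pi^2}5\,9^d\,\delta(u)\le8\cdot9^d\,\delta(u)$.
\fin

{\it Proof of Theorem 2.} Axes and hyperplanes are now affine. By {\bf A1$'$} we may put the origin on any given axis, so Lemmas 5 and 6 remain valid. We check that Lemma 4 holds with $d=N-k+1$.

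Now $n=N+1$ and $\zeta=(z,z_0)\in\C^N\times\C$. For $\zeta\in M$ with $z\ne0$, we take $\ell_\zeta(x)=z\cdot x+z_0$ and define $\Phi$ by \eqref{Phi}. It is bounded and equivariant on $M\cap\{z\neq0\}$. We have to modify it near $z=0$, where the axis goes to infinity.

Suppose that $z_0\neq0$ and $|\arg z_0|\le\pi/3$. Then
$$
\re\Phi(\zeta)=\frac\la2-\frac32\int_{W_1}g\,dx\qquad\text{and}\qquad W_1\subset\{\re\ell_\zeta<0\}\subset\Big\{|x|\ge\frac{|z_0|}{2|z|}\Big\}.
$$
Since $\la\ne0$, there is $\eta\in(0,1)$ such that $\la\cdot\re\Phi(\zeta)>0$ for all such $\zeta$ with $0<|z|\le\eta$. We also have $\la\cdot\re(z_0\la)>0$. Define
$$\Psi(\zeta)=c\,\Phi(\zeta)+(1-c)\,z_0\la,\qquad c=\min(1,|z|/\eta),$$
with $\Psi=z_0\la$ if $z=0$. This is an equivariant map on all of $M$. It does not vanish if $|z|\le\eta$ and $|\arg z_0|\le\pi/3$. By equivariance it has no zero at all with $|z|\le\eta$. So each zero of $\Psi$ is a zero of $\Phi$ and defines a trisecting axis. Steps 2 and 3 of Lemma 4 apply without change to $\Psi$, and give an affine subspace $V$ of dimension $N-d=k-1$. Statement (i) and inequality \eqref{main} now follow as in Theorem 1.

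It remains to prove \eqref{loc}. Let $x_0$ and $\rho$ be as stated there, and let $L$ be trisecting. Each wedge satisfies $\int_{W_l}|g|\ge|\la|/3$, so it meets $\overline B(x_0,\rho)$. One of the wedges is at angular distance at least $\pi/3$ from $x_0$. Hence $\dist(x_0,L)\le\rho/\sin(\pi/3)\le2\rho$. Each reflection in Lemma 4 therefore moves $x_0$ by at most $4\rho$, and each element of $O_V$ moves it by at most $4\cdot3^{d-1}\rho$. The symmetry through $V$ moves $x_0$ by $2\dist(x_0,V)$, and \eqref{loc} follows.
\fin

{\it Proof of Theorem 3.} We need a substitute for the three wedges that contracts all angular directions at once. Spheres carry the geodesic distance, and $S^n_+$ is a closed hemisphere. We call a map {\it uniform} if it sends the normalized surface measure of its domain to that of its image.

\begin{stat}{Lemma 7}
For each $n\ge1$ there are $\kappa\in(0,1)$ and $n+2$ uniform $\kappa$-Lipschitz maps $h_i:S^n_+\to S^n$ whose images $\Sigma_i$ have positive measure, cover $S^n$, and overlap only in null sets. For $n=1$ one may take $\kappa=2/3$.
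\end{stat}

{\it Proof.} For $n=1$, map a half circle linearly onto each of three equal arcs. Let $n\ge2$, and suppose that $\kappa$, $h_i$ and $\Sigma_i$ ($0\le i\le n$) have been found for $S^{n-1}$. Write the points of $S^n$ as
$$(x',y,t)=(\xi\sin s,\cos s),\qquad x'\in\R^{n-1},\quad\xi\in S^{n-1},\quad s\in[0,\pi].$$
The hemispheres $S^n_+$ and $S^{n-1}_+$ are those where $y\ge0$.

\medskip

{\it Step 1. Caps.} Let $\mu(s)=\int_0^s\sin^{n-1}$. For $\beta\in(0,\pi)$, define $f_\beta:[0,\frac\pi2]\to[0,\beta]$ by $\mu\circ f_\beta=c_\beta\,\mu$, where $c_\beta=\mu(\beta)/\mu(\frac\pi2)$. Then $R_\beta(s,\xi)=(f_\beta(s),\xi)$ is a uniform map of $\{s\le\frac\pi2\}$ onto $\{s\le\beta\}$. The singular values of its differential are
$$\frac{\sin f_\beta(s)}{\sin s}\qquad\text{and}\qquad f_\beta'(s)=\frac{(\mu/\mu')(f_\beta(s))}{(\mu/\mu')(s)} .$$
The function $\mu^{1/n}$ is $C^1$ on $[0,\pi)$ and has positive derivative. So both singular values tend to $c_\beta^{1/n}$ as $s\to0$. Also $f_\beta$ tends to the identity in $C^1$ as $\beta\to\frac\pi2$, whence ${\rm Lip}(R_\beta)\to1$.

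On $(0,\frac\pi2]$ we have $n\mu(s)\cos s\le\sin^ns$, which gives $(\mu/\mu')'\ge1/n$. If $\beta<\frac\pi2$, both singular values are therefore less than $1$ on $[0,\frac\pi2]$, and ${\rm Lip}(R_\beta)<1$.

\medskip

{\it Step 2. A $1$-Lipschitz map onto $\widehat\Sigma_i=\{s\le\frac\pi2,\ \xi\in\Sigma_i\}$.} On $S^n_+$ write $(t,y)=\varrho(\cos\te,\sin\te)$ with $0\le\te\le\pi$. Let $\tau=-\sin\te\,e_t+\cos\te\,e_y$, where $e_t$ and $e_y$ are coordinate vectors. The map $H$ that replaces $\te$ by $\te/2$ sends $S^n_+$ onto $\{s\le\frac\pi2,\ \xi\in S^{n-1}_+\}$. The map $B_i(s,\xi)=(s,h_i(\xi))$ sends the latter set onto $\widehat\Sigma_i$. Both maps are uniform and $1$-Lipschitz.

Let $v$ be a unit tangent vector at a point with $y>0$. The vector $w=DH\,v$ is obtained by halving the $\tau$-component of $v$ and then rotating by $-\te/2$ in the $(t,y)$-plane. Hence $|w|^2=1-\frac34(v\cdot\tau)^2$, and at almost every point
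\begin{equation}\label{q}
|D(B_i\circ H)v|^2\le q(v):=\kappa^2|w|^2+(1-\kappa^2)(w\cdot\nabla s)^2\le1 .
\end{equation}
Here $\nabla s$ is the spherical gradient, taken at the base point of $w$.

Let ${\mathcal D}$ be the set of unit vectors $v$, tangent to the equator $\{y=0\}$ at a point $x$ with $t\ge0$, such that either $x=e_t$ or $v=\pm\nabla s(x)$. We claim that
\begin{equation}\label{D}
\text{if } (x_j,v_j)\to(x,v)\text{ and } q(v_j)\to1,\quad\text{then } v\in{\mathcal D}.
\end{equation}
Indeed, $|w_j|\to1$ and $|w_j\cdot\nabla s|\to1$. The first limit gives $v_j\cdot\tau(x_j)\to0$, and thus $w_j\cdot\tau(Hx_j)\to0$. The second gives $w_j\mp\nabla s(Hx_j)\to0$ along a subsequence. So $\tau\cdot\nabla s$, evaluated at $Hx_j$, tends to $0$. This quantity equals $\sin(\te_j/2)/\sin s(Hx_j)$, which is at least $\sin(\te_j/2)$. Hence $\te_j\to0$. It follows that $x$ lies in $\{y=0,\ t\ge0\}$, that $Hx_j\to x$ and $w_j\to v$, and that $v\cdot e_y=\lim v_j\cdot\tau(x_j)=0$. If $x\neq e_t$, then $\nabla s$ is continuous at $x$, and $v=\pm\nabla s(x)$. This proves \eqref{D}.

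\medskip

{\it Step 3. Making the contraction strict.} Let $Y$ be a smooth vector field on the equator $\{y=0\}$ that equals $-s\nabla s=-\nabla(s^2/2)$ where $s\le 2\pi/3$. Write the points of $S^n$ near the equator as $\sqrt{1-y^2}\,\eta+ye_y$, with $\eta$ in the equator, and put $\nu=\int_0^y(1-b^2)^{(n-2)/2}\,db$. In these coordinates the surface measure is $d\nu\,d\eta$. Let $\chi$ be a smooth function with small support such that $\chi(\nu)=\nu$ near $0$. The field
$$X=\chi'(\nu)\,Y(\eta)-\chi(\nu)\,({\rm div}\,Y)(\eta)\,\p_\nu$$
is smooth and divergence free on $S^n$, and it equals $Y$ on the equator. Its flow $\psi_\e$ therefore preserves the measure and the hemisphere $S^n_+$.

For unit tangent vectors put $\alpha(v)=\nabla_vX\cdot v$. This function is continuous and equals $-1$ on ${\mathcal D}$. By \eqref{D} and compactness, there is $c>0$ such that
$$q(v)\le1-c\qquad\text{whenever}\qquad\alpha(v)\ge-\tfrac12 .$$
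Given a unit vector $v$, write $D\psi_\e\,v=\Lambda v'$ with $\Lambda>0$ and $|v'|=1$. Then $\Lambda=1+\e\,\alpha(v')+O(\e^2)$, uniformly in $v$. By \eqref{q}, the uniform Lipschitz map $\widehat h_i=B_i\circ H\circ\psi_\e$ satisfies, for small $\e>0$ and almost everywhere,
$$|D\widehat h_i\,v|^2\le\Lambda^2q(v')\le\max\big\{(1-\e/4)^2,\ (1+C\e)(1-c)\big\}<1 .$$
Fix such an $\e$. As the hemisphere is convex, $\widehat h_i$ maps it onto $\widehat\Sigma_i$ with ${\rm Lip}(\widehat h_i)<1$.

\medskip

{\it Step 4. Conclusion.} By Step 1, we can choose $\beta>\frac\pi2$ so close to $\frac\pi2$ that ${\rm Lip}(R_\beta\circ\widehat h_i)<1$ for $0\le i\le n$. These $n+1$ maps are uniform. Their images $\{s\le\beta,\ \xi\in\Sigma_i\}$ cover $\{s\le\beta\}$ and overlap in null sets. The remaining set $\{s\ge\beta\}$ is a cap of radius $\pi-\beta<\frac\pi2$. The last map is $R_{\pi-\beta}$, composed with suitable isometries.
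\fin

We return to Theorem 3. Apply Lemma 7 with $n=N-1$. For $0\le i\le N$, let $\Gamma_i$ be the cone over $\Sigma_i$ and let $m_i=|\Sigma_i|/|S^{N-1}|$. Put
$$f_i(a)=\frac1\la\int_{a+\Gamma_i}G(u)\,dx-m_i .$$
Then $f=(f_0,\dots,f_N)$ maps $\R^N$ continuously into the $N$-dimensional space of vectors whose coordinates sum to zero. We show that $f$ has a zero.

Let $c=\sin\frac{(1-\kappa)\pi}4$ and $|a|=R$. If $a+\Gamma_i$ meets $B(0,cR)$, then $\Sigma_i$ contains a point within distance $\arcsin c$ of $-a/R$. The diameter of $\Sigma_i$ is at most $\kappa\pi$, so the cones $a+\Gamma_i$ and $-a+\Gamma_i$ cannot both meet this ball. For $R$ large, it follows that
$$\min\big(f_i(a),f_i(-a)\big)<0\qquad\text{for all $i$ and all $a$ with } |a|=R .$$
Suppose that $f$ has no zero. If $f(a)=\vartheta f(-a)$ with $|a|=R$ and $0\le\vartheta\le1$, then $\vartheta>0$. All the $f_i(a)$ are then negative, which is impossible. So on $\p B(0,R)$ the map $f$ is homotopic, through maps without zeros, to the odd map $f(a)-f(-a)$. By Borsuk's theorem its degree is odd. Hence $f$ vanishes in $B(0,R)$, a contradiction.

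After a translation we may assume that $f(0)=0$. Let $\xi\mapsto\xi^+$ be the folding of $S^{N-1}$ onto $S^{N-1}_+$, and set $T_i(r\xi)=r\,h_i(\xi^+)$. Then $T_i$ is a compression, and
$$\int_{\R^N}\gamma\circ T_i\,dx=\frac1{m_i}\int_{\Gamma_i}\gamma\,dx\qquad\text{for } \gamma\in L^1(\R^N).$$
Since $f(0)=0$, each $u\circ T_i$ is admissible. The differential of $T_i$ maps the unit radial vector to the unit radial vector. It maps vectors tangent to spheres to vectors tangent to spheres, with norm at most $\kappa$. Thus
$$|\nabla(u\circ T_i)|^2\le\big(|\nabla u|^2-(1-\kappa^2)|\nabla^{\rm tan}_0u|^2\big)\circ T_i .$$
As $F$ is increasing in $t$,
$$
I\le\sum_{i=0}^Nm_iE(u\circ T_i)\le\int_{\R^N}F\Big(u,\big(|\nabla u|^2-(1-\kappa^2)|\nabla^{\rm tan}_0u|^2\big)^{1/2}\Big)\,dx .
$$
Subtract this from $E(u)$, and use {\bf A3$_p$} and \eqref{elem}. We obtain
$$(1-\kappa^2)\min\big(1,\tfrac p2\big)\int_{\{\nabla u\ne0\}}|\nabla u|^{p-2}|\nabla^{\rm tan}_0u|^2\,dx\le\delta(u).$$
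This gives \eqref{grad} with $C_N=2/(1-\kappa^2)$. For $N=2$ and $p\ge2$ we have $\kappa=2/3$, and the constant is $9/5$.
\fin

\section{Remarks and examples}

{\bf Remark 8.} Under {\bf A3} or {\bf A3$_p$}, some of the constraints may be replaced by inequalities $Q_j(u)\le\la_j$ in which $G_j$ is nondecreasing in $|\nabla u|$. One divides the actual values $Q_j(u)$ among the wedges or cones; for $(\Po')$ these values must not all vanish, and they replace $\la$ in \eqref{loc}. The competitors $v$ built in Lemma 5 and in the proof of Theorem 3 then satisfy $Q_j(v)\le Q_j(u)$ for these indices. So they are admissible, and the proofs are unchanged.

\bigskip\noindent
{\bf Example 9.} Let $W:\R^m\to\R$ be a Borel function with $W(0)=0$, and let $\la>0$. Consider the free boundary problem
$$\text{minimize }\int_{\R^N}|\nabla u|^2+W(u)\,dx\quad\text{ subject to }\quad|\{u\ne0\}|=\la,$$
in the class of $v\in H^1(\R^N,\R^m)$ such that $W(v)\in L^1$ and $|\{v\neq0\}|<\infty$. Assumptions {\bf A1$'$} and {\bf A3$_2$} hold. Hence all minimizers are radial about a point, whatever the coupling between the components, and \eqref{grad} holds for all admissible functions.

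The theorems of \cite{Ma} do not apply here, even if $m=1$ and $W(s)=-2s$. In that case the function $(R^2-|x|^2)_+/(2N)$, where $|B(0,R)|=\la$, is a minimizer, and it is not $C^1$. Let $D$ be any open set of measure $\la$. Let $w_D\in H^1_0(D)$ solve $-\Delta w_D=1$ in $D$, and let ${\rm Tor}(D)=\int w_D$ be the torsional rigidity. Then $E(w_D)=-{\rm Tor}(D)$, and Schwarz symmetrization shows that $I=-{\rm Tor}(B(0,R))$. Theorem 3 gives a point $a$ such that
$$\int_D|\nabla^{\rm tan}_aw_D|^2\,dx\le C_N\big({\rm Tor}(B(0,R))-{\rm Tor}(D)\big),$$
with the constant $9/5$ in the plane. This is a counterpart, for the Saint-Venant inequality, of the estimate on the normal vector proved in \cite{FJ} for the isoperimetric inequality.

\bigskip\noindent
{\bf Example 10.} Theorem 1 (i) fails if neither {\bf A2} nor {\bf A3} is assumed. Let $\Om$ be the unit ball of $\R^N$, $N\ge3$, and minimize $\int|\nabla u|^4$ in $W^{1,4}(\Om)$ subject to $\int|\nabla u|^2=|\Om|$. The minimizers are the functions with $|\nabla u|=1$ a.e. One of them is the distance to a set of three noncollinear points of $\Om$. It is not radially symmetric about any line, because its zero set is not.

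Here $F$ is strictly increasing, so the condition on $G$ in {\bf A3} cannot be dropped. This particular minimizer is $C^1$ on an open set of full measure, so {\bf A2} must be required of all minimizers. Finally, if $k=0$ and $F=(t-1)_+$, every $1$-Lipschitz function is a minimizer. Thus the monotonicity in {\bf A3} has to be strict.

\bigskip\noindent
{\bf Example 11.} For $p=2$, the deficit cannot be replaced in our estimates by any quantity that is $o(\delta)$ as $\delta\to0$. Take a problem with $F=t^2+W(r,s)$ that satisfies the assumptions of one of the theorems and has a minimizer $u_0$. Add one component, ranging over $H^1_0(\Om)$, on which $W$ and $G$ do not depend. This does not change $I$. Choose $w\in C^\infty_c(\Om)$ that is not radially symmetric about any subspace of the relevant dimension, and let $u_\e=(u_0,\e w)$. Then $\delta(u_\e)=\e^2\int|\nabla w|^2$.

The subspaces allowed in Theorem 1, or by \eqref{loc} in Theorem 2, lie in a compact family independent of $\e$. On this family the function $V\mapsto\|w-w^V\|_V$ is positive, and it is lower semicontinuous by Fatou's lemma. So the left side of \eqref{main} is at least $c\,\e$.

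Likewise, $a\mapsto\int|\nabla^{\rm tan}_aw|^2$ is continuous and positive. Its lower limit at infinity is at least $\min_{|e|=1}\int|\nabla w|^2-|\p_ew|^2>0$. So the left side of \eqref{grad} is at least $c\,\e^2$.

\bigskip\noindent
{\bf Remark 12.} When $d=2$, that is, $k=N-2$ in $(\Po)$ or $k=N-1$ in $(\Po')$, the subspace $V$ is itself a trisecting axis. Then \eqref{axis} is already a gradient estimate like \eqref{grad}, with an explicit constant. The proof of Theorem 3 also applies to $(\Po)$ when $k=0$, with $a=0$. So for $N\le3$ the deficit controls the angular part of the gradient for every $k$ allowed in Theorems 1 and 2. For the remaining values of $k$ in dimension $N\ge4$ we have proved only \eqref{main}, and we do not know whether the gradient estimate holds with a constant independent of the problem.

\begin{thebibliography}{99}
\small

\bibitem{AHZ} S. Aryan, B.-X. Han, Z.-N. Zhu, {\it Contracting transport maps on Riemannian manifolds}, arXiv:2607.27711.

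\bibitem{BJ} T. Beck, D. Jerison, {\it The Friedland--Hayman inequality and Caffarelli's contraction theorem}, J. Math. Phys. 62 (2021), 101504.

\bibitem{BE} G. Bianchi, H. Egnell, {\it A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BDV} L. Brasco, G. De Philippis, B. Velichkov, {\it Faber--Krahn inequalities in sharp quantitative form}, Duke Math. J. 164 (2015), 1777--1831.

\bibitem{BJM} J. Byeon, L. Jeanjean, M. Mari\c s, {\it Symmetry and monotonicity of least energy solutions}, Calc. Var. Partial Differential Equations 36 (2009), 481--492.

\bibitem{Co} C. V. Coffman, {\it A nonlinear boundary value problem with many positive solutions}, J. Differential Equations 54 (1984), 429--437.

\bibitem{Do} A. Dold, {\it Simple proofs of some Borsuk--Ulam results}, Contemp. Math. 19 (1983), 65--69.

\bibitem{Ev} L. C. Evans, {\it Quasiconvexity and partial regularity in the calculus of variations}, Arch. Rational Mech. Anal. 95 (1986), 227--252.

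\bibitem{FZ} A. Figalli, Y. R.-Y. Zhang, {\it Sharp gradient stability for the Sobolev inequality}, Duke Math. J. 171 (2022), 2407--2459.

\bibitem{FJ} N. Fusco, V. Julin, {\it A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations 50 (2014), 925--937.

\bibitem{FMP} N. Fusco, F. Maggi, A. Pratelli, {\it The sharp quantitative isoperimetric inequality}, Ann. of Math. 168 (2008), 941--980.

\bibitem{GMR} A. Guerra, J. M. Machado, J. P. G. Ramos, {\it On the effective sharp stability of the Faber--Krahn inequality}, arXiv:2609.07772.

\bibitem{HK} H. Hajaiej, S. Kr\"omer, {\it A weak-strong convergence property and symmetry of minimizers of constrained variational problems in $\R^N$}, arXiv:1008.1939.

\bibitem{HR} C. R. Hobby, J. R. Rice, {\it A moment problem in $L_1$ approximation}, Proc. Amer. Math. Soc. 16 (1965), 665--670.

\bibitem{Kr} S. Kr\"omer, {\it Existence and symmetry of minimizers for nonconvex radially symmetric variational problems}, arXiv:0704.3901.

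\bibitem{Li} Y. Y. Li, {\it Existence of many positive solutions of semilinear elliptic equations on annulus}, J. Differential Equations 83 (1990), 348--367.

\bibitem{Lo} O. Lopes, {\it Radial symmetry of minimizers for some translation and rotation invariant functionals}, J. Differential Equations 124 (1996), 378--388.

\bibitem{Ma} M. Mari\c s, {\it On the symmetry of minimizers}, Arch. Rational Mech. Anal. 192 (2009), 311--330; arXiv:0712.3386.

\bibitem{RS} E. Rold\'an-Pensado, P. Sober\'on, {\it A survey of mass partitions}, arXiv:2010.00478.

\bibitem{Si} S. Simon, {\it Equivariant equipartitions: ham sandwich theorems for finite subgroups of spheres}, arXiv:1109.0721.

\bibitem{Sq} M. Squassina, {\it On the symmetry of minimizers in constrained quasi-linear problems}, arXiv:1003.1389.

\end{thebibliography}

\end{document}
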